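\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fz}{{\mathfrak z}}
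\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Rat}{\mathrm{RatCurves}^{\mathrm n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}

\title{Minimal rational tangents of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any smooth projective spherical variety. We show that the tangent map embeds the space of all minimal rational curves through a general point of $X$, and that all these curves are smooth and standard. Thus the varieties of minimal rational tangents of $X$ are smooth and pairwise disjoint. We also show that they admit cell decompositions.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $X$ be a uniruled projective manifold of dimension $n$, and $\sK$ an irreducible component of the normalized space $\Rat(X)$ of \cite[II.2.11]{Ko}. Write $\sK_x \subset \sK$ for the subvariety of curves through a point $x$. One calls $\sK$ a \emph{family of minimal rational curves} when $\sK_x$ is non-empty and projective for general $x$. Taking tangent directions at $x$ defines the \emph{tangent map} $\tau : \sK_x \dasharrow \bP T_x(X)$. The closure $\sC_x$ of its image is the \emph{variety of minimal rational tangents} (VMRT).

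By theorems of Kebekus \cite{Ke} and Hwang--Mok \cite{HM}, $\tau$ induces a finite birational morphism from the normalization of $\sK_x$, which is smooth, onto $\sC_x$. Hwang \cite{Hw} asked whether this morphism is an embedding. The answer is negative, even for Fano manifolds: counterexamples were found by Hwang--Kim \cite{HK} and Casagrande--Druel \cite{CD}.

Positive answers are known for several classes of varieties with a large group of automorphisms. The case of rational homogeneous manifolds is classical (see \cite{LM}), and toric manifolds are treated in \cite{FH,CFH}. Brion and Fu \cite[Thm.~1.1]{BF} proved that the wonderful compactification of a simple adjoint group has a single family of minimal rational curves, that $\sK_x$ is smooth and that $\tau$ is an isomorphism onto $\sC_x$, which they determined. Brion, Kim and Perrin \cite{BKP} extended the last assertions to complete symmetric varieties, that is, smooth projective toroidal embeddings of symmetric spaces. Hwang and Li \cite{HL} studied non-toroidal embeddings of symmetric spaces; for simple groups, they showed that $\sC_x$ is the closure of an adjoint orbit.

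All these varieties are \emph{spherical}: they carry an action of a connected reductive group $G$ for which a Borel subgroup has an open orbit. Our purpose is to settle Hwang's question for the whole class. We assume nothing on the isotropy group of the open $G$-orbit, which may be non-reductive, and nothing on the boundary.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective spherical variety of dimension $n \geq 1$, let $x$ be a point of its open $G$-orbit, and let $\sK$ be a family of minimal rational curves on $X$. Then:
\begin{enumerate}
\item[\rm (i)] Every curve in $\sK_x$ is smooth, with normal bundle $\sO(1)^{p} \oplus \sO^{n-1-p}$, where $p = \dim \sK_x$.
\item[\rm (ii)] $\sK_x$ is smooth and $\tau : \sK_x \to \sC_x$ is an isomorphism. The VMRTs at $x$ of distinct families are disjoint.
\item[\rm (iii)] $\sC_x$ has a cell decomposition, i.e., a finite partition into locally closed subvarieties isomorphic to affine spaces. In particular, its components are rational.
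\end{enumerate}
\end{theorem}

Some other features of the group case do not persist. The family need not be unique \cite{CFH}, and $\sC_x$ need be neither connected \cite{BKP} nor homogeneous \cite{LM}. We do not attempt to list the possible VMRTs. Uniqueness extends as follows; here $B_H$ is a Borel subgroup of the isotropy group $H$ of $x$.

\begin{corollary}\label{cor:number}
The total number of components of the VMRTs of $X$ at $x$ is at most the number of $B_H$-stable lines in $T_x(X)$. If there is only one such line, then $\sK$ is unique and $\sC_x$ is connected. In all cases, the dimensions of two distinct components add up to at most $n-2$.
\end{corollary}

As in \cite{BF} and \cite{BKP}, we use Borel's fixed point theorem to reduce to $B_H$-stable curves. In our setting such a curve may meet the boundary in an orbit of large codimension, and we do not compute its normal bundle. Instead, we show that a summand of degree at least $2$ produces a second highest weight $\mu$ besides the weight $\chi$ of the tangent line. Bend-and-break then forces $k(\mu - \chi)$ to be a weight of $T_x(X)$ for some $k \geq 2$, provided $\mu \neq \chi$. Passing to the fixed locus of a torus, we may assume that a maximal torus of $H$ has dimension at most two. There, Lie theory leaves only two situations, which we exclude geometrically. We do not know whether (i) and (ii) hold for all almost homogeneous manifolds.

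Section \ref{sec:aux} contains the reductions and the constraints on weights. Spherical subalgebras of rank at most two are studied in Section \ref{sec:lie}, and the two remaining situations in Section \ref{sec:special}. Theorem \ref{thm:main} and Corollary \ref{cor:number} are proved in Section \ref{sec:proofs}.

\section{Some auxiliary results}\label{sec:aux}

Let $X$, $G$, $x$, $H$ be as above, and put $X^0 = G \cdot x$. We choose a Borel subgroup $B_H = T_H U_H$ of $H^0$, with maximal torus $T_H$ and unipotent part $U_H$. We also choose a Levi decomposition $H^0 = M R$, where $R$ is the unipotent radical and $T_H \subset M$. The \emph{rank} of $H$ is $\dim T_H$. Lie algebras are denoted by German letters, and centers by $Z(\cdot)$ and $\fz(\cdot)$.

We shall use the following standard facts (see \cite{Ti} and \cite[5.2]{BP}). A Borel subgroup of $G$ has finitely many orbits in $X$. The sections of a $G$-linearized line bundle on $X^0$ form a multiplicity-free $G$-module. The group $N_G(H)/H$ is diagonalizable, and $N_G(H) = N_G(H^0)$.

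A point of $\Rat(x,X)$ is a morphism $f : \bP^1 \to X$, birational onto its image, with $f(0) = x$, taken modulo $\Aut(\bP^1,0)$. The bundle $E := f^* T_X$ is globally generated, so $\Rat(x,X)$ is smooth. This space is the disjoint union, over all families, of the fibers $\sU_x$ at $x$ of the universal family, and $H$ permutes the components of each $\sU_x$ transitively (see \cite[Lem.~2.1]{BF}). We denote by
\[ \sM = \sM(X) \subset \Rat(x,X) \]
the union of the projective components. It is thus the union of the $\sU_x$ for the families of minimal rational curves. By \cite[Thm.~3.3, Thm.~3.4]{Ke} and the homogeneity of $X^0$, every $f \in \sM$ is an immersion at $0$, and $\tau : \sM \to \bP T_x(X)$ is a morphism, finite on each component.

Let $t$ be a coordinate on $\bP^1$ vanishing at $0$, and put $f' := df(\partial/\partial t) \in H^0(E(-2[\infty]))$. Then
\begin{equation}\label{eqn:tan}
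T_f(\sM) = \frac{H^0(E(-[0]))}{\C\, t f' \oplus \C\, t^2 f'}, \qquad
\ker d\tau_f = \frac{H^0(E(-2[0]))}{\C\, t^2 f'}.
\end{equation}
Hence $\tau$ is an immersion at $f$ if and only if $h^0(E(-2)) = 1$, that is, $E \cong \sO(2) \oplus \sO(1)^p \oplus \sO^{n-1-p}$. Such an $f$ is called \emph{standard}; it is an immersion.

We say that the action is \emph{saturated} if it is faithful and $N_G(H)^0 = H^0 Z(G)^0$.

\begin{lemma}\label{lem:sat}
The image of $G$ in $\Aut(X)$ is contained in a connected reductive group whose action is saturated. For a saturated action, $\fh$ embeds in $\bar\fg := \fg/\fz(\fg)$ as a self-normalizing spherical subalgebra containing no non-zero ideal of $\bar\fg$. Moreover, $T_x(X)$ is an extension of $\bar\fg/\fh$ by the trivial $H$-module $\fz(\fg)$.
\end{lemma}

\begin{proof}
Let $\sO_X(1)$ be a very ample $G$-linearized line bundle. The connected group $N_G(H)^0$ fixes the characters of $H$, so it acts on $\sO_X(1)|_{X^0}$, commuting with $G$. By multiplicity-freeness, it preserves each subspace $H^0(X,\sO(k))$ of $H^0(X^0,\sO(k))$. Thus the torus $(N_G(H)/H)^0$ acts on $X$. Together with $G$, it generates the required group.

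For a saturated action, we have $H \cap Z(G) = 1$. A connected group normalizing $H^0 \times Z(G)^0$ fixes the characters of that group. It therefore normalizes $H^0$, and so lies in $H^0 Z(G)^0$. Hence $\fh$ is self-normalizing in $\bar\fg$. The other assertions follow from faithfulness.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $S \subset H$ be a torus, and $Y$ the component of $X^S$ through $x$. Then $Y$ is a smooth projective spherical variety under $Z_G(S)$, and $x$ lies in its open orbit. If $f \in \sM(X)$ has image in $Y$, then $f \in \sM(Y)$ and $f^* T_Y = E^S$.
\end{lemma}

\begin{proof}
The variety $Y$ is smooth with tangent bundle $(T_X|_Y)^S$, and $\fg^S \to T_x(Y)$ is onto. Choose a one-parameter subgroup $\lambda$ of $S$ having the same fixed points and centralizer as $S$. The set of $z \in X$ with $\lim_{s \to 0} \lambda(s) z \in Y$ is stable under the parabolic subgroup defined by $\lambda$, and maps equivariantly onto $Y$. A Borel subgroup of this parabolic has finitely many orbits in $X$. So its image in $Z_G(S)$ has finitely many orbits in $Y$. The last assertion holds since $\Rat(x,Y)$ is closed in $\Rat(x,X)$.
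\end{proof}

Our inductions will end with the toric case.

\begin{lemma}\label{lem:toric}
If $G$ is a torus, then every $f \in \sM$ is a standard closed immersion, $\tau$ is injective on $\sM$, and the components of $\sM$ are projective spaces.
\end{lemma}

\begin{proof}
By \cite[Sec.~3, 4]{FH} (see also \cite{CFH}), each component consists of the lines through $x$ in a toric subvariety $\bP^{p+1}$ with trivial normal bundle. Its fan is a subfan of that of $X$, with ray generators $v_0, \ldots, v_{p+1}$ of sum $0$. If the supports of two such subfans meet outside $0$, they share a ray generator $v$. In both, $-v$ is interior to the cone spanned by the other generators, so the subfans coincide. Thus distinct components have disjoint images under $\tau$.
\end{proof}

We also record a well-known property of divisors.

\begin{lemma}\label{lem:div}
Let $Y \subset X$ be a $G$-orbit and $B \subset G$ a Borel subgroup.
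\begin{enumerate}
\item[\rm (i)] Some effective ample $B$-stable divisor does not contain $Y$.
\item[\rm (ii)] If $D \supset Y$ is a $B$-stable prime divisor, then some $B$-semi-invariant rational function has order $1$ along $D$, and order $0$ along the other $B$-stable prime divisors containing $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may linearize all line bundles after passing to a finite cover of $G$. By complete reducibility, a globally generated line bundle has a $B$-semi-invariant section that does not vanish identically on $Y$. For $k \gg 0$, take such sections $s_0$ of $\sO_X(k)$ and $s_1$ of $\sO_X(k) \otimes \sO_X(D)$. Then $s_0$ gives (i). If $s_D$ is the canonical section of $\sO_X(D)$, then $s_D s_0/s_1$ gives (ii).
\end{proof}

We now fix an equivariant embedding $X \subset \bP W$ and a vector $v \in W$ over $x$. The affine tangent spaces of $X$, twisted by $\sO_X(1)$, form a bundle $\widehat T_X$ with an equivariant Euler sequence
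\[ 0 \to \sO_X \to \widehat T_X \to T_X \to 0. \]
Its fiber at $x$ is $\widehat T_x = (\fg v + \C v) \otimes (\C v)^*$. Let $\fn$ be the normalizer of $\fr$ in $\bar\fg$.

\begin{lemma}\label{lem:lift}
Assume that the action is saturated. If $\widehat T_x$ contains a $B_H$-eigenvector of weight $\mu \neq 0$, then so does $\fn/\fh$.
\end{lemma}

\begin{proof}
Let $w \in \fg v + \C v$ represent the eigenvector. Its image in $\fg/\fh$ is non-zero. We lift that image to an eigenvector $\eta \in \fg$ of $B_H \cap M$. Then $[\fr,\eta] \subset \fh$, and it suffices to show that $[\fr,\eta] \subset \fr$.

Let $\kappa$ be the trace form of a faithful representation of $G$. Its restriction to $\fh$ has kernel $\fr$, and the orthogonal of $\fu_H \cap \fm$ in $\fh$ is $\fb_H$. Since $\eta$ commutes with $\fu_H \cap \fm$, invariance of $\kappa$ gives $[\fr,\eta] \subset \fb_H$. Thus $\fs := \fb_H \oplus \C\eta$ is a Lie algebra.

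Suppose that $\fs$ is not solvable. A Levi subalgebra of $\fs$ meets $\fb_H$ in codimension one. It is therefore spanned by an $\fsl_2$-triple $(e_+,h,e_-)$ with $e_+, h \in \fb_H$ and $e_- \notin \fh$. As $e_+ \in [\fb_H,\fb_H]$, it kills $v$ and $w$, and hence $e_- v \in \C v + \C w$. So $h v = 0$. But then $e_- v = 0$, a contradiction.

Hence $\fs$ is solvable, and $\kappa(\fr,\eta) = 0$ by Lie's theorem. It follows that $\kappa([\fr,\eta],\fh) = \kappa([\fh,\fr],\eta) = 0$, whence $[\fr,\eta] \subset \fr$.
\end{proof}

Let $f \in \sM^{T_H}$. Then $T_H$ acts on $\bP^1$, and $f$ is equivariant. We call the weight $\chi$ of $f'(0)$ the \emph{weight of $f$}; it is constant on each component of $\sM^{T_H}$. We choose the coordinate $t$ of weight $-\chi$ and such that $f(\infty) \neq x$. For $\chi \neq 0$ the last condition is automatic, since the weights of $f^*\sO_X(1)$ at $0$ and $\infty$ differ.

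\begin{lemma}\label{lem:u}
Let $f \in \sM$ be $B_H$-fixed and not standard. Then there is a $T_H$-eigenvector $u \in H^0(E(-2[\infty])) \setminus \C f'$ whose weight $\mu$ is the weight of a $B_H$-eigenvector in $\widehat T_x$.
\end{lemma}

\begin{proof}
Put $\widehat E = f^* \widehat T_X$. The Euler sequence gives an exact sequence
\[ 0 \to H^0(\widehat E(-2[\infty])) \to H^0(E(-2[\infty])) \to H^1(\sO(-2)) = \C. \]
The last map does not vanish on $f'$. Indeed, the pull-back of the Euler sequence under $df$ is the Atiyah sequence of $f^*\sO_X(1)$, which does not split as this line bundle has non-zero degree.

Since $h^0(E(-2)) \geq 2$, the sum $F \subset \widehat E$ of the summands of degree at least $2$ is non-zero. This subbundle is canonical, hence $B_H$-stable. Choose a $B_H$-eigenvector in its fiber at $0$, and extend it to a $T_H$-eigenvector in $H^0(F(-2[\infty]))$. We take for $u$ the image of this section in $E$.
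\end{proof}

The next lemma converts the minimality of $f$ into conditions on weights.

\begin{lemma}\label{lem:weights}
Let $f$, $\chi$, $u$, $\mu$ be as above, and let $\sM_0$ be the component of $\sM$ through $f$.
\begin{enumerate}
\item[\rm (i)] If $\mu \neq \chi$, then $k(\mu - \chi)$ is a weight of $T_x(X)$ for some integer $k \geq 2$.
\item[\rm (ii)] If $\mu \neq 2\chi$, then $\chi + k(\mu - 2\chi)$ is a weight of the linear span of $\tau(\sM_0)$ for some integer $k \geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a local statement. Let a torus act on a smooth variety with a fixed point $z$. Let $h_1,\ldots,h_m$ be eigenfunctions vanishing at $z$, whose common zero set is pointwise fixed near $z$. Assume that $dh_1,\ldots,dh_l$ are independent at $z$, and that all the $dh_i$ kill a tangent vector $\sigma \neq 0$ of weight $\delta \neq 0$. We claim that some $h_i$ with $i > l$ has weight $-k\delta$, where $k \geq 2$.

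Indeed, complete $h_1,\ldots,h_l$ to a system of local coordinates consisting of eigenfunctions, such that $\sigma$ is tangent to the axis of the last coordinate $s$. Since $s$ has weight $-\delta \neq 0$, it vanishes at fixed points. So a power of $s$ lies in the ideal $(h_1,\ldots,h_m)$. Hence some $h_i$ has finite order $k$ on the $s$-axis. Then $i > l$, $k \geq 2$, and $h_i$ has the weight of $s^k$. This proves the claim.

(i) Put $y = f(\infty)$ and consider the $T_H$-equivariant map
\[ \mathrm{ev} : \Hom(\bP^1,X; 0 \mapsto x) \to X, \qquad g \mapsto g(\infty). \]
Its source is smooth at $f$, with tangent space $H^0(E(-[0]))$. By bend-and-break \cite[II.5]{Ko}, only finitely many curves of $\sM_0$ pass through $y$. Thus, near $f$, the set $\mathrm{ev}^{-1}(y)$ consists of the maps $t \mapsto f(ct)$, and these are $T_H$-fixed.

The image of $d\,\mathrm{ev}_f$ is the fiber $E^+_\infty$, where $E^+ \subset E$ is the sum of the summands of positive degree. Choose local coordinates $y_1,\ldots,y_n$ at $y$ that are eigenfunctions, and such that $dy_{l+1},\ldots,dy_n$ form a basis of $(E/E^+)_\infty^*$. Apply the claim to $h_i = y_i \circ \mathrm{ev}$ and $\sigma = tu$. This section vanishes at $0$ and $\infty$, and has weight $\mu - \chi$. We find that $k(\mu-\chi)$ is a weight of $(E/E^+)_\infty$. The bundle $E/E^+$ is trivial, so its fibers at $0$ and $\infty$ have the same weights. This proves (i).

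(ii) By \eqref{eqn:tan}, $t^2 u$ gives a non-zero element of $\ker d\tau_f$ of weight $\mu - 2\chi$. As $\tau$ is finite on $\sM_0$, the claim applies with $l = 0$ to the pull-backs of affine coordinates, centered at $\tau(f)$, on the projective span of $\tau(\sM_0)$.
\end{proof}

\section{Spherical subalgebras of rank at most two}\label{sec:lie}

In this section only, $G$ is semisimple of adjoint type, and $H = MR$ is a connected spherical subgroup such that $\fh$ is self-normalizing and contains no non-zero ideal of $\fg$. The results will be applied to the pair $(\bar\fg,\fh)$ of Lemma \ref{lem:sat}.

Let $N = N_G(R)^0$. By \cite{BT}, there is a parabolic subgroup $P \supset N$ such that the unipotent radicals satisfy $R \subset N_u \subset P_u$. Choose Levi subgroups $L'$ of $N$ and $L$ of $P$ with $M \subset L' \subset L$. Choose also a maximal torus $T$ with $T_H \subset T \subset L$, and a Borel subgroup $B = TU \subset P$. Put $V = \fp_u/\fr$. As $M$-modules,
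\begin{equation}\label{eqn:n}
\fn/\fh = \fl'/\fm \oplus \fn_u/\fr \subset \fl/\fm \oplus V.
\end{equation}
Let $q$ be the number of positive roots of $L$, and $J$ the set of simple roots of $G$ that are not roots of $L$. For $\alpha \in J$, let $\fg(\alpha) \subset \fp_u$ be the irreducible $L$-module with lowest weight $\alpha$. The direct sum of these modules is a complement of $[\fp_u,\fp_u]$ in $\fp_u$. For $I \subset J$, let $\zeta_I \in \fz(\fl)$ be the sum of the corresponding fundamental coweights, and put $\zeta = \zeta_J$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[\rm (i)] We have $\dim V + q \leq \dim M$. The projection of $\fm$ to each simple ideal of $\fl$ is non-zero, and the $M$-module $V$ has at most $\dim Z(M)$ one-dimensional summands.
\item[\rm (ii)] An element of $\fl$ that centralizes $\fm$ and normalizes $\fr$ lies in $\fz(\fm)$.
\item[\rm (iii)] Assume that $\fr \supset [\fp_u,\fp_u]$; this holds if $V$ is zero or irreducible. Then $\zeta \in \fz(\fm)$. If in addition $V \neq 0$ and $\fm \cap \fz(\fl) = \C\zeta$, then no $\fg(\alpha)$ is contained in $\fr$.
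\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $P_u^- \times P/H$ is open in $G/H$, a Borel subgroup of $L$ has an open orbit in $P/H = L \times^M P_u/R$. This gives the inequality. It also shows that $M$ has an open orbit in the flag variety of $L$, and that a Borel subgroup of $M$ has an open orbit in $P_u/R$. The latter is $M$-isomorphic to $V$, as one sees by exponentiating $M$-stable complements to $\fr$ along the lower central series of $\fp_u$. The other two assertions follow.

(ii) Such an element normalizes $\fh$, so it lies in $\fh \cap \fl = \fm$.

(iii) If $\fr \neq \fp_u$, then $\fr + [\fp_u,\fp_u] \neq \fp_u$ by nilpotency. This gives the inclusion when $V$ is irreducible. As $\zeta$ is the identity on $\fp_u/[\fp_u,\fp_u]$, it lies in $\fz(\fm)$ by (ii). Likewise, $\fg(\alpha) \subset \fr$ implies $\zeta_{\{\alpha\}} \in \fm$. If $\fm \cap \fz(\fl) = \C\zeta$, this forces $J = \{\alpha\}$ and $V = 0$.
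\end{proof}

Let $\alpha_i$ be the simple roots, $e_{\pm i}$ Chevalley generators, and $\rho^\vee$ the sum of all fundamental coweights. Let $\psi$ be the character of $\fu$ with $\psi(e_i) = 1$ for all $i$. When $\fg$ has rank at least $2$, we call $(\fg,\ \C\rho^\vee \oplus \ker\psi)$ a \emph{principal pair}. For such a pair we identify weights with integers by evaluation at $\rho^\vee$, and write $\fg_j$ for the weight spaces.

\begin{lemma}\label{lem:one}
If $H$ has rank $0$, then $\fg = 0$. If $H$ has rank $1$, then one of the following holds.
\begin{enumerate}
\item[\rm (a)] $(\fg,\fh)$ is $(\fsl_2,\ft)$, $(\fsl_2,\fb)$, $(\fsl_2^2,\fsl_2)$, $(\fsl_2^3,\fsl_2)$ or $(\fsl_3,\fso_3)$, with $\fsl_2$ embedded diagonally. The weights of $\fg/\fh$ lie in a segment $[-\omega,\omega]$ such that every $B_H$-eigenvector has weight $\pm\omega$. The non-zero weights have multiplicity $2$ for $(\fsl_2^3,\fsl_2)$, and $1$ otherwise.
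\item[\rm (b)] $(\fg,\fh)$ is a principal pair. The largest weight of $\fg/\fh$ is $1$; it has multiplicity $1$ and is the only non-zero weight of $\fn/\fh$. Every $B_H$-eigenvector in $\fg/\fh$ has weight $1$, except that the weight $-1$ may occur for $\fg = \fsl_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:P}. If $M = 1$, then $V = 0$ and $\fl = 0$. Let $M = \bG_m$, so that $\dim V + q \leq 1$. If $V = 0$, then $M = T$ and $\fg = \fsl_2$. If $\dim V = 1$, then $P = B$, $\fm = \C\rho^\vee$, and $\fr$ is the kernel of a character of $\fu$ that is non-zero on every $e_i$. Rescaling the $e_i$ gives a principal pair, unless $\fg = \fsl_2$.

Let $\fm = \fsl_2$. Then $\dim V \leq 2$ and $V$ has no one-dimensional summand, so $V$ is zero or irreducible. Hence $\zeta = 0$, $P = G$, $R = 1$ and $q \leq 3$. This leaves the last three pairs of (a). The assertions on weights in (a) are immediate.

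For a principal pair, $\fr \cap \fg_1$ contains a regular nilpotent element $e$. Hence $\fn \subset \fb$, and only the last assertion of (b) needs proof. An eigenvector of weight $0$ would normalize $\fh$. Let $\eta \in \fg_{-j}$ represent an eigenvector, where $j \geq 1$. Then $0 \neq [e,\eta] \in \fh$, so $j = 1$ and $\eta = \sum b_i e_{-i}$. We get $\sum b_i c_i \alpha_i^\vee \in \C\rho^\vee$ whenever $\sum c_i = 0$. Thus all $b_i$ are non-zero and $\fg$ has rank $2$. Now $e$, $\rho^\vee$, $\eta$ span a copy of $\fsl_2$. Since $[\eta,\fg_2] \subset \fr \cap \fg_1 = \C e$ and $[\eta,\fg_2]$ is orthogonal to this $\fsl_2$, we have $[\eta,\fg_2] = 0$. So $\fg_2 = 0$.
\end{proof}

\begin{proposition}\label{prop:two}
Assume that $H$ has rank $2$, and that $\fn/\fh$ contains $B_H$-eigenvectors of linearly independent weights $\chi$, $\mu$. Then $k(\mu - \chi)$ is not a weight of $\fg/\fh$, for any integer $k \geq 2$.
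\end{proposition}

\begin{proof}
Assume first that $R = 1$. If $(\fg,\fh)$ is a product of two pairs, then every weight is proportional to $\chi$ or to $\mu$, and we are done. Otherwise, we use the classification of reductive spherical subalgebras \cite{Kr,Br,Mi} (see \cite[Sec.~10]{Ti}). The indecomposable self-normalizing ones of rank $2$ are:
\begin{itemize}
\item those for which $\fg$ has rank $2$;
\item $(\fsl_3 \times \fsl_2, \fgl_2)$, $(\fso_5 \times \fsl_2, \fso_4)$, $(\fso_5 \times \fso_6, \fso_5)$, and two pairs $(\fso_5 \times \fsl_2^2, \fso_4)$;
\item $(\fh \times \fh,\fh)$ with $\fh$ simple, $(\fsl_4,\fso_4)$, $(\fsl_4,\fsp_4)$, $(\fsl_5,\fso_5)$, $(\fso_7,G_2)$ and $(\fso_8,G_2)$.
\end{itemize}
In the third group, $\fg/\fh$ is isotypic, contrary to our assumption. In the first two, the non-zero weights of $\fg/\fh$ belong to a reduced root system of rank $2$: that of $\fg$, respectively of its first factor. The assertion follows, as roots are indivisible in the root lattice.

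From now on $R \neq 1$, so that $P \neq G$ and $\zeta \neq 0$. By \eqref{eqn:n}, each of $\chi$, $\mu$ is a highest weight of $\fl'/\fm$ or of $\fn_u/\fr$. Note that $\fl'$ acts on $V$. We use Lemma \ref{lem:P} throughout.

\smallskip
\emph{Case 1: $M$ is a torus.} Then $\dim V + q \leq 2$. If $V = 0$, then $M = T$. So $G$ has rank $2$ and $q \leq 1$, and the weights of $\fl/\fm$ are proportional, a contradiction.

If $\dim V = 1$, then $\fl'/\fm$ has a non-zero weight, so $\fl' \supset [\fl,\fl] = \fsl_2$. This algebra acts trivially on $V$, and $\fm$ is spanned by its coroot and $\zeta$. Each $\fg(\alpha)$ maps onto $V$, and hence is a trivial $\fsl_2$-module. Thus $[\fl,\fl]$ is an ideal of $\fg$, and every weight of $\fg$ is proportional to $\chi$ or to $\mu$.

If $\dim V = 2$, then $L = T$ and $\fn_u = \fu$. So $V$ is a nilpotent Lie algebra of dimension $2$, hence abelian, with weights $\chi$, $\mu$. Split $J$ into three subsets, according as $\fg(\alpha)$ maps onto the line of weight $\chi$, onto that of weight $\mu$, or to $0$. The three elements $\zeta_I$ normalize $\fr$, so they lie in $\fm$. The first two subsets are non-empty, so the third is empty. Hence every weight of $\fg$ is $a\chi + b\mu$ with $ab \geq 0$, and $k(\mu-\chi)$ is not of this form.

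\smallskip
\emph{Case 2: $\fm = \fsl_2 \oplus \C$.} Then $\dim V + q \leq 4$ and $q \geq 1$. We write weights as pairs $(a,c)$, where $a$ is the value on the coroot of $M$, and $c$ the value on a generator of $\fz(\fm)$.

Suppose that $V$ is zero or irreducible. We take $\zeta$ as the generator, so that $c = 0$ on $\fl/\fm$ and $c = 1$ on $V$. By independence, $V \neq 0$ and
\[ \{\chi,\mu\} = \{(a_0,0),\ (\dim V - 1, 1)\} \]
for a highest weight $(a_0,0)$ of $\fl'/\fm$ with $a_0 > 0$. So $\fs := [\fl',\fl']$ strictly contains $[\fm,\fm]$. In particular, $q \geq 2$ and $\dim V \leq 2$. Moreover, each $\fg(\alpha)$ maps $\fs$-equivariantly onto $V$. There are three possibilities.
\begin{itemize}
\item $\dim V = 2$. Then $\fs = [\fl,\fl] = \fsl_2^2$ and $a_0 = 2$. One factor of $\fs$ acts trivially on $V \cong \fg(\alpha)$, and hence is an ideal of $\fg$. The simple root $\alpha_1$ of the other factor satisfies $\langle \alpha,\alpha_1^\vee \rangle = -1$ for all $\alpha \in J$, so it is long. Thus $|a| \leq 1$ for all weights with $c \neq 0$. But $k(\mu-\chi) = \pm(k,-k)$.
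\item $\dim V = 1$ and $\fs = [\fl,\fl]$. Then $\fs$ acts trivially on each $\fg(\alpha)$, so $a = 0$ for all weights with $c \neq 0$. But $k(\mu-\chi) = \pm(ka_0,-k)$.
\item $\dim V = 1$ and $\fs \neq [\fl,\fl]$. As $q \leq 3$, we have $[\fl,\fl] = \fsl_2^3$ and $a_0 = 2$. Let $\alpha_1,\alpha_2,\alpha_3$ be the (orthogonal) simple roots of $L$. A root $\beta$ with $c \neq 0$ is not in their span. Hence
\[ |a| \leq \sum_i |\langle \beta,\alpha_i^\vee \rangle| \leq \sum_i \langle \beta,\alpha_i^\vee \rangle \langle \alpha_i,\beta^\vee \rangle < 4. \]
But $k(\mu-\chi) = \pm(2k,-k)$.
\end{itemize}

Suppose now that $V$ is reducible. Then $V = \C^2 \oplus \C$ and $q = 1$, so $\fl/\fm$ is a trivial module. Thus $\chi$, $\mu$ are the highest weights of $V$, and $k(\mu-\chi)$ has $|a| = k$. Also $\fn_u = \fp_u$, so $V$ is a nilpotent Lie algebra; by Schur's lemma, the summand $\C$ is central. Each $\fg(\alpha)$ is an irreducible $M$-module, and maps onto $\C^2$, onto $\C$, or to $0$.

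If $V$ were abelian, this partition of $J$ would give two independent elements $\zeta_I \in \fz(\fm)$, as in Case 1. So $[\C^2,\C^2] \neq 0$. Let $\alpha_1$ be the simple root of $L$, and choose $\fg(\alpha)$ mapping onto $\C^2$. Its roots are $\alpha$ and $\alpha + \alpha_1$, and their sum is a root. Hence $\alpha_1$ is long. Since $\fh$ contains the root spaces of $\pm\alpha_1$, every weight of $\fg/\fh$ has $|a| \leq 1$, as required.

\smallskip
\emph{Case 3: $M$ is semisimple.} Then $V$ has no trivial summand, and $\dim V \leq 4, 5, 6, 8$ for $M$ of type $A_1^2$, $A_2$, $B_2$, $G_2$ respectively. So $V$ is zero or irreducible, unless $\fm = \fsl_2^2$, $V = \C^2 \oplus \C^2$ and $q = 2$. In that case $\fl/\fm$ is trivial, so $\fn_u = \fp_u$; the Lie algebra $V$ is then abelian, as $\Hom_M(\Lambda^2 V,V) = 0$. Thus $\fr \supset [\fp_u,\fp_u]$ in all cases, and $\zeta \in \fz(\fm) = 0$. So this case does not occur.
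\end{proof}

\section{Two special cases}\label{sec:special}

We return to the variety $X$, and assume that the action is saturated.

\begin{lemma}\label{lem:principal}
Assume that $(\bar\fg,\fh)$ is a principal pair. Let $\sM_0$ be a component of $\sM$ containing a $T_H$-fixed point of weight $1$, and let $Z$ be a component of $\sM_0^{T_H}$ of weight $-j < 0$. Then $j \leq 2$, and $\tau(Z)$ is a point, a line or a smooth conic.
\end{lemma}

\begin{proof}
Let $B = TU \subset G$ be the Borel subgroup defining the pair, and $B^- = TU^-$ its opposite. We view $\psi$ as an additive character of $U$. As $\fr$ contains a regular nilpotent element, $H$ is contained in $B$. An element of $T$ normalizes $\fr$ only if all simple roots agree on it. Hence the image of $H$ in the adjoint group is $\rho^\vee(\bG_m) R$. Let $\pi : X^0 \to G/B$ be the projection.

Let $\rho$ be the half-sum of the positive roots, and $v_\rho$ a highest weight vector of the simple module $V(\rho)$. Put $w = \sum_i e_{-i} v_\rho$. Then $g w = w + \psi(g) v_\rho$ for $g \in U$. So we have a morphism
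\[ \varphi : X^0 \to \bP V(\rho), \qquad g \cdot x \mapsto [g w]. \]
For $b \in B^-$ and $g \in U$, the coefficient of $v_\rho$ in $bgw$ is $\rho(b)\psi(g)$. The coefficient of $v_\rho$ in $s_i w$ is non-zero for each simple reflection $s_i$. Hence the corresponding hyperplane section of $\varphi$ is $D \cap X^0$, where $D$ is the prime divisor $\overline{B^- \cdot x}$. The locus $\psi \neq 0$ in $B^- U$ is a single orbit of $B^- \times H$. So the other $B^-$-stable prime divisors of $X^0$ are pulled back under $\pi$.

The attracting cell of $x$ under $\rho^\vee$ is the affine line $U \cdot x$, and the repelling cell is $U^- \cdot x$. Thus the curve of weight $1$ in $\sM_0$ is $C = \overline{U \cdot x}$. Let $y$ be its point at infinity. By Lemma \ref{lem:div}, some effective ample $B^-$-stable divisor does not contain $G \cdot y$. A general translate of it misses $y$, and so meets $U \cdot x$. Since $U \cdot x$ lies in a fiber of $\pi$, the divisor has $D$ as a component. Therefore a general translate of $D$ misses $y$. As $\varphi$ maps $U \cdot x$ isomorphically to an affine line, we obtain $D \cdot C = 1$. It follows that
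\begin{equation}\label{eqn:deg}
\deg(\varphi \circ f) \leq 1 \quad \text{for all } f \in \sM_0,
\end{equation}
where $\varphi \circ f$ is extended to $\bP^1$.

Let $f \in Z$. Then $\pi \circ f$ extends to a non-constant morphism $\bP^1 \to G/B$. Let $d$ be its degree, a sum of simple coroots, and put $m = \langle \rho, d \rangle \geq 1$. The span $W_1$ of $v_\rho$ and the $e_{-i} v_\rho$ is a $B$-module containing $w$. For each $i$, it has a one-dimensional quotient of weight $\rho - \alpha_i$ in which $w$ is non-zero. So $(\varphi \circ f)^* \sO(-1)$ is a subbundle of $(\pi \circ f)^*(G \times^B W_1)$, and maps non-trivially to a line bundle of degree $-\langle \rho - \alpha_i, d \rangle$. By \eqref{eqn:deg}, we get $\langle \alpha_i, d \rangle \geq m - 1$ for all $i$. Summing over the positive roots yields
\[ 2m \geq (m-1) \sum_{\beta > 0} \mathrm{ht}(\beta). \]

If $m = 1$, then $d = \alpha_i^\vee$ for some $i$, and $\pi \circ f$ is an isomorphism onto the corresponding Schubert curve. So $j = 1$. Since $\pi$ is injective on $U^- \cdot x$, the curve $f$ is determined by $i$, and $Z$ is a point.

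If $m \geq 2$, the sum of the heights is at most $4$. So $\bar\fg = \fsl_3$, or $\bar\fg = \fsl_2^r$ with $r \leq 4$; in particular, $j \leq 2$. For $\fsl_3$ and $\fsl_2^2$, the weight space of $-j$ has dimension at most $2$, and we are done. For $r = 3, 4$, we have $f(t) = \exp(t\eta) \cdot x$ with $\eta = \sum a_i e_{-i}$. Now \eqref{eqn:deg} gives $\eta^2 w = 0$, that is, the second elementary symmetric function of any three of the $a_i$ vanishes. This defines a smooth conic for $r = 3$, and the four coordinate points for $r = 4$.
\end{proof}

\begin{lemma}\label{lem:triple}
Assume that $(\bar\fg,\fh) = (\fsl_2^3,\fsl_2)$. Let $\Gamma$ be a positive-dimensional component of $\sM^{T_H}$ of non-zero weight. Then the map $\varepsilon : \Gamma \to X$, $f \mapsto f(\infty)$, is an immersion.
\end{lemma}

\begin{proof}
Let $U = \bG_a^3 \subset G$ be the maximal unipotent subgroup on which $T_H$ acts with the weight of $\Gamma$. The corresponding attracting cell of $x$ is the plane
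\[ \Pi = U \cdot x = \{(a_1,a_2,a_3)\}/\C(1,1,1), \]
on which $T_H$ acts by scalars. The curves of $\Gamma$ are closures of lines through the origin. As $\Gamma$ is projective, all lines occur and $\Gamma = \bP\Pi$. The universal curve $\Sigma$ over $\Gamma$ is the blow-up of $\bP(\Pi \oplus \C)$ at the origin, and $\varepsilon$ is the restriction of $\Sigma \to X$ to the line at infinity. Let $p_{ij} \in \Gamma$ be the point $a_i = a_j$, and let $Y$ be the $G$-orbit containing the general point of $\varepsilon(\Gamma)$.

The group $H$ acts on the flag variety $(\bP^1)^3$ through the diagonal $\PGL_2$. So for a Borel subgroup $B$, exactly three $B$-stable prime divisors meet $X^0$. They correspond to the three partial diagonals, and we denote them by $D_{ij}$. Choose $B = (b_1,b_2,b_3) \in (\bP^1)^3$ general. Then $D_{ij}$ cuts out on $\Pi$ the reduced line $a_i - a_j = b_i - b_j$, which misses the origin. Moreover, the $\varepsilon(p_{ij})$ and the general point of $\varepsilon(\Gamma)$ lie in the open $B$-orbits of their $G$-orbits.

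Let $D$ be a $B$-stable prime divisor not containing $Y$. Its pull-back to $\Sigma$ does not contain the line at infinity, so it is determined by the trace of $D$ on $\Pi$. Thus
\begin{equation}\label{eqn:pull}
\varepsilon^* D = p_{ij} \ \text{ if } D = D_{ij}, \qquad \varepsilon^* D = 0 \ \text{ otherwise.}
\end{equation}
Let $I$ be the set of those $p_{ij}$ for which $D_{ij} \not\supset Y$. By \eqref{eqn:pull}, $\varepsilon$ is an immersion at the points of $I$. Also $I \neq \emptyset$, since the divisor of Lemma \ref{lem:div}(i) has non-zero pull-back to $\Sigma$.

Consider the $B$-semi-invariant rational functions $\phi$ such that no component of $\mathrm{div}(\phi)$ contains $Y$. The divisors of the functions $\varepsilon^*\phi$ form a group $\Lambda$ of divisors of degree $0$ supported on $I$. For $p_{ij} \in I$, apply Lemma \ref{lem:div}(ii) to $D_{ij}$ and the orbit $G \cdot \varepsilon(p_{ij}) \subset \overline Y$. This gives an element of $\Lambda$ with coefficient $1$ at $p_{ij}$.

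If $\Lambda$ has rank $1$, its generator therefore has coefficient $\pm 1$ at each point of $I$, and so $|I| = 2$. Otherwise $\Lambda$ has rank $2$. In both cases, some $\varepsilon^*\phi$ has divisor $m(p - p')$, with $m > 0$ and $p \neq p'$ in $I$. Such a function on $\bP^1$ is unramified outside $\{p,p'\}$. By \eqref{eqn:pull}, $\phi$ is regular along $\varepsilon(\Gamma \setminus I)$. Hence $\varepsilon$ is an immersion on $\Gamma \setminus I$ as well.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:number}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove four statements about $\sM$, each for all smooth projective spherical varieties and by induction on the dimension. In each step we may assume that the action is saturated (Lemma \ref{lem:sat}). Then a non-trivial torus in $H$ has a fixed locus of smaller dimension, to which Lemma \ref{lem:fix} applies. If $T_H = 1$, then $G$ is a torus by Lemma \ref{lem:one}, and all four statements follow from Lemma \ref{lem:toric}. So we assume $T_H \neq 1$.

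\smallskip
\emph{Step 1: every $f \in \sM$ is standard.} The non-standard curves form a closed $H$-stable subset. If it is non-empty, it contains a $B_H$-fixed point $f$ by Borel's theorem. Let $\chi$ be the weight of $f$, and take $u$, $\mu$ as in Lemma \ref{lem:u}. The torus $S = (\ker\chi \cap \ker\mu)^0$ fixes the curve pointwise, and $f'$, $u$ are independent sections of $E^S(-2[\infty])$. So $f$ is not standard in $X^S$, and $S = 1$ by induction. Thus $\chi$ and $\mu$ span the rational characters of $T_H$.

Suppose that $H$ has rank $2$ and that $U_H$ acts trivially on $\bP^1$. Then $U_H$ fixes the affine cone over the curve pointwise. Hence $f'(0)$ lifts to a $B_H$-eigenvector of $\widehat T_x$. By Lemma \ref{lem:lift}, both $\chi$ and $\mu$ are weights of $B_H$-eigenvectors in $\fn/\fh$. Now Proposition \ref{prop:two} contradicts Lemma \ref{lem:weights}(i).

Suppose that $H$ has rank $2$ and that $U_H$ acts non-trivially on $\bP^1$. Then $\bP^1 \setminus \{0\}$ is an orbit of $\exp(\C e)$ for some $e \in \fu_H$ of weight $-\chi$. So the whole curve lies in $X^0$. It follows that $M$ is not semisimple, for otherwise a positive power of $\sO_X(1)$ would be trivial on $X^0$. Thus $\dim \fh/\fb_H \leq 1$.

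Let $\nu \neq 0$ be the restriction of $\mu$ to $(\ker\chi)^0$, and denote eigenspaces of this torus by subscripts. The map $\fg_\nu \otimes \sO \to E_\nu$ is onto. It kills $(\fb_H)_\nu$, because $\fb_H$ acts by vector fields on $\bP^1$, and these are invariant under $(\ker\chi)^0$. Hence $E_\nu$ is the quotient of $A \otimes \sO$, where $A = \fg_\nu/(\fb_H)_\nu$, by a subbundle of rank at most $1$. If the rank is $0$, then $E_\nu$ is trivial. If it is $1$, the resulting map $\bP^1 \to \bP A$ is equivariant under $\exp(\C e)$, so it has the form $s \mapsto [\exp(se) a]$. This is a rational normal curve of some degree $m \geq 0$, and $E_\nu$ is the sum of $\sO(1)^m$ and a trivial bundle. In both cases $H^0(E_\nu(-2)) = 0$, which contradicts the existence of $u$.

So $H$ has rank $1$, and Lemma \ref{lem:one} applies. If non-zero, $\chi$ is the weight of a $B_H$-eigenvector in $\bar\fg/\fh$. If non-zero, $\mu$ is the weight of one in $\fn/\fh$, by Lemma \ref{lem:lift}.

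Suppose that $\mu = \chi$. Then $tu$ is a non-zero tangent vector to the component $\Gamma$ of $\sM^{T_H}$ through $f$. As $\tau$ is finite on $\Gamma$, the weight $\chi$ has multiplicity at least $2$. So $(\bar\fg,\fh) = (\fsl_2^3,\fsl_2)$. But $tu$ vanishes at $\infty$, that is, it lies in the kernel of $d\varepsilon$. This contradicts Lemma \ref{lem:triple}.

Suppose finally that $\mu \neq \chi$, so that $k(\mu - \chi)$ is a weight for some $k \geq 2$. This is impossible in case (a) of Lemma \ref{lem:one}, where $\chi,\mu \in \{0,\pm\omega\}$. In case (b), we have $\mu \in \{0,1\}$, $\chi \leq 1$ and $k(\mu-\chi) \leq 1$. Hence $\chi = 1$ and $\mu = 0$. By Lemma \ref{lem:weights}(ii), the lowest weight of the span of $\tau(\sM_0)$ is at most $-3$. A general point of $\sM_0$ flows under $\rho^\vee$ to a fixed point of that weight. This contradicts Lemma \ref{lem:principal}, and completes Step 1.

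\smallskip
\emph{Step 2: every $f \in \sM$ is a closed immersion.} This is an open condition, so we may assume that $f$ is $B_H$-fixed, of weight $\chi$. If $\chi = 0$, the curve lies in $X^{T_H}$ and we conclude by induction. If $\chi \neq 0$, then $f$ is injective on the orbit $\bP^1 \setminus \{0,\infty\}$, being equivariant and birational. It maps $0$ and $\infty$ to distinct fixed points. So $f$ is injective, and it is an immersion by Step 1.

\smallskip
\emph{Step 3: $\tau$ is injective on $\sM$.} By Step 1, $\tau$ is unramified. So the pairs $(f_1,f_2)$ with $f_1 \neq f_2$ and $\tau(f_1) = \tau(f_2)$ form a closed subset of $\sM \times \sM$. If it is non-empty, it contains a $B_H$-fixed pair. The two curves have the same weight $\chi$, and are fixed pointwise by $(\ker\chi)^0$. This torus is trivial by induction. Hence $H$ has rank $1$ and $\chi \neq 0$.

By Lemma \ref{lem:one}, no $j\chi$ with $j \geq 2$ is a weight of $T_x(X)$. Choose local coordinates at $x$ that are $T_H$-eigenfunctions. They pull back under $f_1$ and $f_2$ to monomials in $t$, and the non-zero ones must have degree $1$. So each $f_i$ is determined by its tangent direction, a contradiction.

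\smallskip
Steps 1 and 2 prove (i). By Step 2, the universal family embeds in $\sK \times X$ over the open set of curves meeting $X^0$. Hence $\sU_x \to \sK_x$ is an isomorphism, and $\sK_x$ is smooth. On $\sU_x$ the map $\tau$ is proper, injective and unramified, so it is a closed immersion. Step 3 also gives the disjointness. This proves (ii). Assertion (iii) is the case $S = 1$ of the last step.

\smallskip
\emph{Step 4: for every torus $S \subset H$, each component $Z$ of $\sM^S$ has a cell decomposition.} We may assume that $S \subset T_H$. By \cite{BB}, the smooth projective variety $Z$ is partitioned into the attracting sets of the components of $Z^{T_H}$, for a general one-parameter subgroup. Over an affine subvariety of a fixed component, the attracting set is isomorphic to a vector bundle. Over an affine space, it is therefore an affine space, by the Quillen--Suslin theorem. So it suffices to treat the case $S = T_H$.

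Let $\chi$ be the weight of $Z$. Then $Z$ is a component of $\sM(Y)^{T_H}$, where $Y$ is the fixed component of $(\ker\chi)^0$ through $x$. By induction, we may thus assume that $H$ has rank $1$ and $\chi \neq 0$. We show that $Z$ is a point or $\bP^1$.

By (ii), $\tau$ embeds $Z$ in the projectivized weight space of $\chi$. So we may assume that this weight has multiplicity at least $3$. By Lemma \ref{lem:one}, $(\bar\fg,\fh)$ is then a principal pair, $\chi < 0$, and $\bar\fg \neq \fsl_2^2$. Let $\sM_0$ be the component of $\sM$ containing $Z$. The span of $\tau(\sM_0)$ has a non-zero $B_H$-stable image in $\bar\fg/\fh$. This image contains a $B_H$-eigenvector, necessarily of weight $1$, which is the largest weight. Hence a general point of $\sM_0$ flows under $-\rho^\vee$ to a fixed point of weight $1$. By Lemma \ref{lem:principal}, $Z \cong \tau(Z)$ is a point or $\bP^1$.
\end{proof}

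\begin{proof}[Proof of Corollary \ref{cor:number}]
As $X$ is uniruled, it has at least one family of minimal rational curves. By Theorem \ref{thm:main}(ii), the components of all the VMRTs are pairwise disjoint closed subvarieties of $\bP T_x(X) = \bP^{n-1}$. This gives the bound on dimensions. Each component is $B_H$-stable, so it contains a $B_H$-fixed point. This gives the other assertions.
\end{proof}

\begin{thebibliography}{BKP}

\bibitem[BB]{BB}
Bia{\l}ynicki-Birula, Andrzej,
\emph{Some theorems on actions of algebraic groups},
Ann. of Math. (2) 98 (1973), 480--497.

\bibitem[BT]{BT}
Borel, Armand; Tits, Jacques,
\emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I},
Invent. Math. 12 (1971), 95--104.

\bibitem[Br]{Br}
Brion, Michel,
\emph{Classification des espaces homog\`enes sph\'eriques},
Compositio Math. 63 (1987), 189--208.

\bibitem[BF]{BF}
Brion, Michel; Fu, Baohua,
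\emph{Minimal rational curves on wonderful group compactifications},
J. \'Ec. polytech. Math. 2 (2015), 153--170.

\bibitem[BKP]{BKP}
Brion, Michel; Kim, Shin-young; Perrin, Nicolas,
\emph{Minimal rational curves on complete symmetric varieties},
J. Differential Geom. 132 (2026), no. 2, 255--320.

\bibitem[BP]{BP}
Brion, Michel; Pauer, Franz,
\emph{Valuations des espaces homog\`enes sph\'eriques},
Comment. Math. Helv. 62 (1987), 265--285.

\bibitem[CD]{CD}
Casagrande, Cinzia; Druel, St\'ephane,
\emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds},
Int. Math. Res. Not. 2015, no. 21, 10756--10800.

\bibitem[CFH]{CFH}
Chen, Yifei; Fu, Baohua; Hwang, Jun-Muk,
\emph{Minimal rational curves on complete toric manifolds and applications},
Proc. Edinb. Math. Soc. (2) 57 (2014), no. 1, 111--123.

\bibitem[FH]{FH}
Fu, Baohua; Hwang, Jun-Muk,
\emph{Minimal rational curves on complete toric manifolds},
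arXiv:0912.1638.

\bibitem[Hw]{Hw}
Hwang, Jun-Muk,
\emph{Geometry of minimal rational curves on Fano manifolds},
ICTP Lect. Notes 6 (2001), 335--393.

\bibitem[HK]{HK}
Hwang, Jun-Muk; Kim, Hosung,
\emph{Varieties of minimal rational tangents on Veronese double cones},
Algebr. Geom. 2 (2015), 176--192.

\bibitem[HL]{HL}
Hwang, Jun-Muk; Li, Qifeng,
\emph{Minimal rational curves on equivariant compactifications of symmetric spaces},
preprint.

\bibitem[HM]{HM}
Hwang, Jun-Muk; Mok, Ngaiming,
\emph{Birationality of the tangent map for minimal rational curves},
Asian J. Math. 8 (2004), no. 1, 51--63.

\bibitem[Ke]{Ke}
Kebekus, Stefan,
\emph{Families of singular rational curves},
J. Algebraic Geom. 11 (2002), no. 2, 245--256.

\bibitem[Ko]{Ko}
Koll\'ar, J\'anos,
\emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) 32, Springer-Verlag, 1996.

\bibitem[Kr]{Kr}
Kr\"amer, Manfred,
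\emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen},
Compositio Math. 38 (1979), 129--153.

\bibitem[LM]{LM}
Landsberg, Joseph; Manivel, Laurent,
\emph{On the projective geometry of rational homogeneous varieties},
Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Mi]{Mi}
Mikityuk, Ihor,
\emph{On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces},
Math. USSR-Sb. 57 (1987), 527--546.

\bibitem[Ti]{Ti}
Timashev, Dmitry,
\emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}
\end{document}
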